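\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of global solvability\\ for massless Dirac-Maxwell systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ginoux and M\"uller showed that small initial values for the massless Dirac-Maxwell equations on a conformally extendible spacetime give rise to future-global solutions. We prove their theorem by a Picard iteration in a single weighted spacetime norm. The only existence result for hyperbolic equations that we use is the one for smooth linear systems. The hypotheses of causal convexity and of vanishing total charge are not needed.
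\end{abstract}

\begin{small}{\it Mathematics Subject Classification} (2020): 35L45, 35Q41, 53C18, 53C50, 58J45\end{small}

\section{Introduction}

Throughout, $(M,g)$ is a four-dimensional globally hyperbolic spin manifold whose metric is at least $C^4$. As in \cite{GM}, we take $M$ to be simply connected and the electromagnetic potential to be a real one-form $A$. Clifford multiplication satisfies $X\cdot X\cdot=-g(X,X)$ and is symmetric for the indefinite Hermitian product $\langle\cdot\,,\cdot\rangle$ on spinors. The product $\langle X\cdot\varphi,\varphi'\rangle$ is positive definite if $X$ is future timelike. In an orthonormal frame with signs $\epsilon_a$, the Dirac operator is $D=i\sum_a\epsilon_ae_a\cdot\nabla_{e_a}$. Given finitely many real constants $\mu_l$, the {\bf massless Dirac-Maxwell equations} for $A$ and spinor fields $\psi=(\psi^l)_l$ read
\begin{equation}\label{DM}
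D\psi^l=\mu_lA\cdot\psi^l,\qquad d^*dA=J_\psi,\qquad\text{where }J_\psi(X):=\sum_l\mu_l\langle X\cdot\psi^l,\psi^l\rangle .
\end{equation}

We begin with what is known. Choquet-Bruhat and Christodoulou \cite{CBC} obtained small global solutions of conformally invariant gauge theories on Minkowski space by means of the Penrose embedding. For \eqref{DM} and its massive version on Minkowski space, see also \cite{FST,Georgiev,HIS}. Hong \cite{Hong} has recently treated the massless system on the Schwarzschild exterior. Ginoux and M\"uller \cite{GM} carried the conformal method over to all spacetimes with a $C^4$-conformal extension, which may be singular at spacelike infinity. To our knowledge, theirs is the only proof in this generality. It first develops local existence, a breakdown criterion and a lifetime estimate for nonlinear symmetric hyperbolic systems with $C^k$ coefficients. A ``causal induction'' then transports smallness conditions through an infinite family of hypersurfaces and domains of dependence.

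\medskip

Our purpose is to give a proof that needs neither this nonlinear theory nor the induction. Spacelike slices of the future $\Omega$ of the initial hypersurface $S$ can degenerate in the extension, so they have no uniform Sobolev constants. But $\Omega$ itself always satisfies a cone condition relative to $S$: \emph{a past timelike segment can leave $\Omega$ only through $S$}. Taylor's formula along such segments gives Sobolev inequalities in spacetime. These survive multiplication by any weight that decreases in time. A weight that decreases fast enough absorbs the lower-order terms of the energy estimate and also makes $H^3(\Omega)$, with a boundary term, into a normed algebra. The Picard iteration can then be run on all of $\Omega$ at once.

The separate ingredients are known. The conformal change and the Lorenz gauge are used as in \cite{CBC,GM}, and the idea of letting the bounds deteriorate towards the past of a time function of the extension comes from \cite{GM}. Exponentially weighted energy estimates go back to Friedrichs \cite{Friedrichs}, and averaging Taylor's formula over a cone is Sobolev's method \cite[Ch.~4]{AF}. Hintz and Vasy \cite{HV}, among others, solve semilinear equations by iteration in weighted spacetime Sobolev spaces. For the use of $d+d^*$ in Maxwell theory see \cite{PTW}, and for that of global frames see \cite{Geroch}.

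\medskip

Section 2 contains the statement. Section 3 reduces \eqref{DM} to a first-order system, which is solved in Section 4. The appendix proves the linear estimates.

\section{Conformal extensions and the statement of the main theorem}

Following \cite{GM}, a {\bf $C^4$-conformal extension} of a globally hyperbolic spacetime is an open conformal $C^4$ embedding $f$, preserving time orientation, into a globally hyperbolic spacetime $(N,h)$ with $C^4$ metric, such that the closure of the image is causally convex and {\bf future compact}. The latter means that its intersection with the causal future of any Cauchy hypersurface of $N$ is compact. We identify the domain of $f$ with its image and write $h=e^{2\omega}g$ there.\footnote{A priori $\omega\in C^3$. The Schouten tensors satisfy $\nabla^gd\omega=\mathsf P_g-f^*\mathsf P_h+d\omega\otimes d\omega-\frac12g(d\omega,d\omega)g$. The right-hand side is $C^2$, so $\omega\in C^4$.}

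Let $S$ be a smooth spacelike Cauchy hypersurface in the domain of $f$. Its future unit normal $\nu$, its local orthonormal frames $(E_j)$ and the operators $\nabla$, $d^*$, $J$ are taken with respect to $h$, spinors being rescaled as in Lemma \ref{conformal} below. {\bf Initial values} are triples $(\psi_0,A_0,A_1)$ prescribing $(\psi,A,\nabla_\nu A)$ along $S$. They determine the $1$-jet of $A$ along $S$, and hence the value $F_0$ of the spacetime two-form $dA$ there. The {\bf constraint equations} are
\begin{align}
A_1(\nu)-\sum_{j=1}^3(\nabla_{E_j}A_0)(E_j)&=0,\label{C1}\\
J_{\psi_0}(\nu)+\sum_{j=1}^3(\nabla_{E_j}F_0)(E_j,\nu)&=0.\label{C2}
\end{align}
They express the Lorenz condition $d^*A=0$ and the Gauss law $(J_\psi-d^*dA)(\nu)=0$ along $S$. We write $|\cdot|_{k,S}$ for a fixed continuous pointwise norm on $k$-jets of sections over $S$.

\begin{theorem}[Main theorem, {\cite[Thm.~2.1]{GM}}]\label{main}
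Let $S'$ be a Cauchy hypersurface of $(M,g)$ such that $I^+(S')$ has a $C^4$-conformal extension into $(N,h)$. Let $S\subset I^+(S')$ be a smooth spacelike Cauchy hypersurface of $M$. Then there is a continuous weight $w>0$ on $S$, given in terms of the geometry and the $\mu_l$ by \eqref{weights} and \eqref{w}, with the following property. All initial values of class $W^{4,\infty}_\loc$ that satisfy \eqref{C1}, \eqref{C2} and
\[
w\,\big(|\psi_0|_{4,S}+|A_0|_{4,S}+|A_1|_{4,S}\big)\le1\quad\text{a.e.\ on }S
\]
are attained by a solution $(\psi,A)$ of \eqref{DM} on all of $J^+(S)$. It satisfies $\psi,A,dA\in C^1$ and $d_h^*A=0$, and it is unique with these properties.
\end{theorem}

\noindent{\bf Remark 1:} The statement in \cite{GM} also assumes that the total charge vanishes. We use neither this nor causal convexity. For rapidly decaying data, \eqref{C2} may of course force the charge to vanish.

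\medskip

\noindent{\bf Remark 2:} In \cite{GM} the constraints stand for the vanishing on $S$ of $d^*A$ and of its normal derivative, where $A$ solves $(dd^*+d^*d)A=J_\psi$. Since then $\nu(d^*A)=(J_\psi-d^*dA)(\nu)$, these conditions are exactly \eqref{C1} and \eqref{C2}. The $A_1$ of \cite{GM} is ours times the lapse, which only affects $w$. By our computation, the expanded second constraint printed in the arXiv version of \cite{GM} has a superfluous Ricci term, which the Weitzenb\"ock formula cancels, and superfluous terms involving the gradient of the lapse. The initial values of every solution of \eqref{DM} satisfy \eqref{C2}, so the constraint has to be read in this form.

\section{Conformal invariance and the Lorenz gauge}

\begin{lemma}[Conformal invariance]\label{conformal}
A pair $(\psi,A)$ solves \eqref{DM} for $g$ if and only if $(e^{-3\omega/2}\psi,A)$ solves it for $h$.
\end{lemma}

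\begin{proof}
With the usual identification of the spinor bundles, the classical transformation rules \cite{Baum,CBC} are $D_h(e^{-3\omega/2}\psi)=e^{-5\omega/2}D_g\psi$, $A\cdot_h=e^{-\omega}A\cdot_g$, $d^*_hdA=e^{-2\omega}d_g^*dA$ and $J^h_{e^{-3\omega/2}\psi}=e^{-2\omega}J^g_\psi$.
\end{proof}

From now on we use only the metric $h$, and we replace $M$ by $I^+(S')\subset N$. This is again simply connected, with Cauchy hypersurface $S$. Futures and pasts of sets are taken in $M$. Put $\Omega:=J^+(S)=S\cup I^+(S)$. Local function spaces on $\Omega$ are understood up to the boundary $S$. For compact $K\subset\Omega$ the set $\Omega_K:=J^-(K)\cap\Omega$ is compact \cite[Sec.~1]{Baer}. This implies:
\begin{equation}\label{past}
\text{\emph{a past causal curve of $N$ starting in $\Omega$ stays in $\Omega$ until it meets $S$.}}
\end{equation}
Indeed, if the curve starts at $x$, its maximal initial piece in $\Omega$ lies in the compact set $\Omega_{\{x\}}$ and is therefore closed. Unless the curve ends there, this piece cannot end in the open set $I^+(S)$.

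By \cite[Thm.~3 and Sec.~1.1]{BS}, there is a smooth splitting $N=\R\times Z$ whose first coordinate $t$ has Cauchy level sets and satisfies $dt>0$ on future causal vectors. By future compactness the sets
\[
N_j:=\overline M\cap\{t\ge-j\},\qquad j\ge1,
\]
are compact, and we may assume $t<0$ on $\overline M$. Lifting $f$ to a double cover of $N$ preserves these properties, so we may also assume $Z$ orientable. Orientable $3$-manifolds are parallelizable \cite{Stiefel,Whitehead}. Hence $N$ has an orthonormal $C^4$ frame $e_0,\dots,e_3$, positively oriented on $M$, with $e_0$ future timelike and $e_1,e_2,e_3$ tangent to the level sets of $t$. Its connection coefficients $\Gamma=(h(\nabla_{e_a}e_b,e_c))$ are $C^3$ on $N$. As $M$ is simply connected, the frame lifts to the spin structure of $M$. Spinors and forms on $M$ thus become vector-valued functions.

Let $\cD:=d+d^*$, so that $\Box:=\cD^2$ preserves degrees. For spinors $\psi$ and real forms $\alpha,F$ of mixed degree, consider
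\begin{equation}\label{first}
D\psi^l=\mu_lA\cdot\psi^l,\qquad\cD\alpha=F,\qquad\cD F=J_\psi,
\end{equation}
where $A$ is the degree-one part of $\alpha$. We regard $u=(\psi,\alpha,F)$ as a function with values in a Euclidean space $(\R^m,(\cdot\,,\cdot))$.

\begin{lemma}\label{symm}
The system \eqref{first} is equivalent to
\begin{equation}\label{system}
Pu=Q(u,u),\qquad P=\sum_{a=0}^3\sigma^ae_a+B .
\end{equation}
Here $Q$ is a constant symmetric bilinear map, $B$ is an affine function of $\Gamma$, and the $\sigma^a$ are constant symmetric matrices. Moreover $\sigma^0=\mathrm{Id}$, and $\sum_a(\sigma^av,v)e_a$ is future causal for all $v\ne0$.
\end{lemma}

\begin{proof}
Both $-iD$ and $\cD$ have the form $\sum_a\epsilon_a\gamma_a\nabla_{e_a}$, with $\gamma_a=e_a\cdot$ and $\gamma_a=e_a^\flat\wedge{}-e_a\lrcorner$ respectively. The $\gamma_a$ are constant and anticommute, and $\gamma_a^2=-\epsilon_a$. On spinors use the scalar product $\mathrm{Re}\langle e_0\cdot\varphi,\varphi'\rangle$. On forms declare the wedge products of the coframe to be orthonormal. Then $\gamma_0$ is symmetric and $\gamma_1,\gamma_2,\gamma_3$ are skew. Multiplying the equations by $-\gamma_0$ gives \eqref{system} with the symmetric matrices $\sigma^j=-\gamma_0\gamma_j$ for $j=1,2,3$. For $\xi\in\R^3$ we have $(\sum_j\xi_j\sigma^j)^2=|\xi|^2$. Hence $\sum_j\xi_j(\sigma^jv,v)\le|\xi||v|^2$, which is the last claim.
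\end{proof}

\begin{proposition}[Lorenz gauge]\label{gauge}
Assume \eqref{C1} and \eqref{C2}. Let $u\in C^1(\Omega)\cap H^2_\loc(\Omega)$ solve \eqref{first} with $u|_S=u_0:=(\psi_0,A_0,F_0)$. Then $\alpha=A$, $F=dA$ and $d^*A=0$, and $(\psi,A)$ solves \eqref{DM} with initial values $(\psi_0,A_0,A_1)$.
\end{proposition}

\begin{proof}
First, a form $z\in C^1\cap H^2_\loc$ with $\Box z=0$ and vanishing $1$-jet along $S$ is zero. Indeed, $P(0,z,\cD z)=0$, so the uniqueness statement of Corollary \ref{unique} applies.

Along $S$, compare the $1$-jet of $\alpha$ with the $1$-jet given by $(A_0,A_1)$. They have the same values and tangential derivatives. By \eqref{C1} they also have the same image $F_0$ under $\cD$. Since $\nu^\flat\wedge{}-\nu\lrcorner$ is invertible, they coincide. In particular $\nabla_\nu A=A_1$. As $\Box\alpha=J_\psi$ has degree one, the first paragraph applies to $z=\alpha-A$ and gives $\alpha=A$.

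Thus $F=dA+\phi$ with $\phi:=d^*A\in C^1\cap H^2_\loc$, and $d^*dA+d\phi=J_\psi$. By \eqref{C1} and \eqref{C2}, both $\phi$ and $d\phi(\nu)$ vanish on $S$. Furthermore,
\[
\Box\phi=d^*J_\psi=2\sum_l\mu_l\,\mathrm{Re}\langle iD\psi^l,\psi^l\rangle=0,
\]
because $\langle A\cdot\psi^l,\psi^l\rangle$ is real. So $\phi=0$.
\end{proof}

\section{Proof of the main theorem}

For a function $u$ on $M$, define the pointwise norm $|u|_k$ by $|u|_k^2:=\sum_{|I|\le k}|e_Iu|^2$, where $e_I$ runs through all products of at most $k$ frame fields. On $S$ it includes transversal derivatives, in contrast to $|u|_{k,S}$.

We want to compute with smooth functions only, so we allow small perturbations of $P$. Call an operator $L=\sum_a\sigma_L^ae_a+B_L$ with $C^3$ coefficients on $M$ {\bf admissible} if the $\sigma^a_L$ are symmetric, $\sigma_L^0\ge\mathrm{Id}$, the vector $X_v:=\sum_a(\sigma_L^av,v)e_a$ is future causal for all $v\ne0$, and
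\[
\delta(L):=\sup_M\Big(\sum_a|\sigma_L^a-\sigma^a|_3+|B_L-B|_3\Big)\le1 .
\]
By Lemma \ref{symm}, $P$ is admissible. A function $\rho$ on $(-\infty,0]$ will be identified with $\rho\circ t$. The following linear facts are proved in the appendix.

\begin{proposition}\label{linear}
There are continuous functions $b>0$ on $(-\infty,0]$ and $\kappa\ge1$ on $S$ such that {\rm i)--iii)} hold for all admissible $L$ and all $u\in C^\infty(M,\R^m)$.
\begin{itemize}
\item[\rm i)] If $\rho>0$ is $C^1$ and $-\rho'\ge\lambda b\rho$ for some $\lambda\ge1$, then for $k\le3$ and compact $K\subset\Omega$,
\[
\lambda\int_{\Omega_K}\rho^2|u|_k^2\le\int_{\Omega_K}\rho^2|Lu|_k^2+\int_{S\cap\Omega_K}\kappa\rho^2|u|_k^2 .
\]
\item[\rm ii)] On $S$ we have $|u|_3\le\kappa\,(|u|_{3,S}+|Lu|_2)$.
\item[\rm iii)] Bounds for $u$ and $Lu$ in $H^3_\loc(\Omega)$ and for $|u|_3$ in $L^\infty_\loc(S)$ imply a bound for $u$ in $W^{2,6}_\loc(\Omega)$, independent of $L$.
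\end{itemize}
Furthermore:
\begin{itemize}
\item[\rm iv)] There are admissible $L_n$ with $\delta(L_n)\to0$ such that $L_nu=q$, $u|_S=v$ has a smooth solution on $M$ for all smooth $q$ and $v$.
\end{itemize}
\end{proposition}

The heart of the proof is the next lemma. Its constants do not depend on the weight.

\begin{lemma}[Sobolev inequality on past cones]\label{cone}
There are constants $C_j$ such that, for every non-increasing $\rho>0$, every smooth $u$ and $k=0,1,2,3$ (with $6/0=\infty$),
\[
\big\|\rho|u|_k\big\|_{L^{6/k}(\Omega\cap N_j)}\le C_j\Big(\big\|\rho|u|_3\big\|_{L^2(\Omega)}+\sup_S\rho|u|_3\Big).
\]
\end{lemma}

\begin{proof}
The case $k=3$ is trivial, so let $k\le2$. As $N_j$ is compact, it suffices to prove the estimate on $\Omega\cap V$, where $V$ is a small coordinate ball about an arbitrary point of $N$. Choose $V$, a radius $r_0>0$ and a nonempty open set $\Theta$ of unit vectors of $\R^4$ such that the segments
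\[
r\mapsto x+r\theta,\qquad0\le r\le r_0,\quad x\in V,\quad\theta\in\Theta,
\]
are past timelike and lie in a compact subset $V'$ of the chart. On $V'$, frame derivatives and coordinate derivatives give equivalent norms, and the volume is comparable to Lebesgue measure.

Fix $x\in\Omega\cap V$ and $\theta\in\Theta$. By \eqref{past}, the segment stays in $\Omega$ on an interval $[0,\ell]$, where either $\ell=r_0$ or $x+\ell\theta\in S$. For a multi-index $\beta$ with $|\beta|\le k$, put $\varphi(r):=(1-r/r_0)^3\,\partial^\beta u(x+r\theta)$. Taylor's formula at $\ell$ gives
\[
|\varphi(0)|\le C\sum_{i\le2-k}|\varphi^{(i)}(\ell)|+\int_0^\ell r^{2-k}|\varphi^{(3-k)}(r)|\,dr .
\]
Every derivative of $\varphi$ occurring here is bounded by $C|u|_3$ at the corresponding point, and the sum vanishes if $\ell=r_0$. Also, $\rho$ does not decrease along the segment. Let $G:=\rho|u|_3$ on $\Omega\cap V'$ and $G:=0$ elsewhere. Multiplying by $\rho(x)$ and averaging over $\theta$, we obtain
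\[
(\rho|u|_k)(x)\le C\sup_S\rho|u|_3+C\int_{|y|\le r_0}|y|^{-1-k}\,G(x+y)\,dy .
\]
The kernel lies in $L^p$ for $p=6/(3+k)$, since $(1+k)p<4$. As $\frac1p+\frac12=1+\frac k6$, Young's convolution inequality finishes the proof.
\end{proof}

\noindent{\bf Step 1: The weights.} Choose a non-increasing $C^1$ function $\eta\ge1$ with $\eta(1-j)\ge2^jC_j^2$ for all $j\ge1$. Choose a continuous function $\zeta\ge1$ on $S$ with $\int_S\zeta^{-2}\le1$. Set
\begin{equation}\label{weights}
\rho(\tau):=\eta(\tau)\exp\int_\tau^0b,\qquad W:=\kappa\,\zeta\,\rho|_S ,
\end{equation}
and define
\[
\|u\|:=\big\|\rho|u|_3\big\|_{L^2(\Omega)}+\sup_SW|u|_3,\qquad
[q]:=\big\|\rho|q|_3\big\|_{L^2(\Omega)}+2\sup_SW^2|q|_2 .
\]
Apply Proposition \ref{linear} i) with $\lambda=1$ and let $K$ exhaust $\Omega$. Since $\int_S\kappa\rho^2W^{-2}\le1$, this gives $\|\rho|u|_3\|_{L^2}\le\|\rho|Lu|_3\|_{L^2}+\sup_SW|u|_3$. Together with ii) and $\kappa\le W$, we get
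\begin{equation}\label{lin}
\|u\|\le[Lu]+2\sup_SW^2|u|_{3,S}
\end{equation}
for all smooth $u$ and admissible $L$.

By the Leibniz rule, $|Q(u,v)|_3\le c\sum_{k=0}^3|u|_k|v|_{3-k}$, where $c>0$ depends only on the $\mu_l$. On the slab $\Omega\cap\{-j\le t\le1-j\}$ we have $\rho\le2^{-j}C_j^{-2}\rho^2$. Now use H\"older's inequality with $\frac k6+\frac{3-k}6=\frac12$, Lemma \ref{cone} and $\rho|_S\le W$. They bound the $L^2$ norm of $\rho|Q(u,v)|_3$ on this slab by $4c\,2^{-j}\|u\|\|v\|$. The boundary term of $[Q(u,v)]$ is at most $8c\|u\|\|v\|$. Summing over $j$ yields
\begin{equation}\label{bil}
[Q(u,v)]\le c_0\|u\|\|v\|,\qquad c_0:=12c .
\end{equation}

The frame components of $u_0=(\psi_0,A_0,F_0)$ are linear in $\psi_0$, $A_1$ and the $1$-jet of $A_0$, with $C^3$ coefficients. Hence $|u_0|_{3,S}\le\kappa_1(|\psi_0|_{3,S}+|A_0|_{4,S}+|A_1|_{3,S})$ for a continuous function $\kappa_1>0$ determined by these coefficients. We put
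\begin{equation}\label{w}
w:=32\,c_0\,\kappa_1W^2 .
\end{equation}

\noindent{\bf Step 2: The iteration.} Let $R:=1/(4c_0)$. The hypothesis of the theorem gives $W^2|u_0|_{3,S}\le R/8$. Mollifying in the charts of a partition of unity, we find smooth $u_{0,n}$ that converge locally uniformly to $u_0$ and satisfy $W^2|u_{0,n}|_{3,S}\le R/4$. For fixed $n$, use Proposition \ref{linear} iv) to define smooth functions $v_i$ by
\[
v_0=0,\qquad L_nv_{i+1}=Q(v_i,v_i),\qquad v_{i+1}|_S=u_{0,n}.
\]
If $\|v_i\|\le R$, then \eqref{lin} and \eqref{bil} give $\|v_{i+1}\|\le c_0R^2+R/2\le R$. So $\|v_i\|\le R$ for all $i$. For $i\ge1$ the same two estimates give
\[
\|v_{i+1}-v_i\|\le[Q(v_i,v_i)-L_nv_i]=[Q(v_i+v_{i-1},v_i-v_{i-1})]\le\tfrac12\|v_i-v_{i-1}\| .
\]
Therefore the $n$-th iterate $u_n:=v_n$, for $n\ge1$, satisfies
\begin{equation}\label{approx}
u_n|_S=u_{0,n},\qquad\|u_n\|\le R,\qquad[L_nu_n]\le R,\qquad[L_nu_n-Q(u_n,u_n)]\le2^{-n}R .
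\end{equation}

\noindent{\bf Step 3: The limit.} By \eqref{approx} and Proposition \ref{linear} iii), the sequence $(u_n)$ is bounded in $W^{2,6}_\loc(\Omega)$. In dimension four this space embeds compactly into $C^1_\loc(\Omega)$. Hence a subsequence converges in $C^1_\loc$ to some $u\in W^{2,6}_\loc(\Omega)$. By \eqref{approx} and $\delta(L_n)\to0$, we have $Pu=Q(u,u)$ on $\Omega$ and $u|_S=u_0$. Proposition \ref{gauge} and Lemma \ref{conformal} turn $u$ into the required solution of \eqref{DM}.

Any other solution with the stated properties gives a $C^1$ solution $u'$ of \eqref{system} with $u'|_S=u_0$. Then $P(u-u')=Q(u+u',u-u')$, so $u=u'$ by Corollary \ref{unique}. \hfill$\square$

\section{Appendix: Linear estimates, smoothing and uniqueness}

The arguments in this appendix are standard. We include them to show that $C^4$ regularity of $h$ suffices. We use the following existence theorem.

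\begin{theorem}[{\cite[Thm.~5.6]{Baer}}]\label{baer}
Let $(M,\tilde h)$ be a smooth globally hyperbolic spacetime with a smooth spacelike Cauchy hypersurface $S$. Let $L$ be a linear first-order operator with smooth coefficients on $\R^m$-valued functions. Suppose that its principal symbol is symmetric, and positive definite at every covector that is positive on the future causal vectors. Then $Lu=q$, $u|_S=v$ has a unique smooth solution on $M$ for all smooth $q$ and $v$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{linear}]
i) Put $X:=\sum_{|I|\le k}X_{e_Iu}$. This $C^1$ vector field is future causal or zero, and its $e_0$-component lies between $|u|_k^2$ and $2|u|_k^2$. Therefore
\[
X(t)\ge e_0(t)\,|u|_k^2,\qquad|h(X,\nu)|\le4|h(e_0,\nu)|\,|u|_k^2\quad\text{on }S .
\]
By symmetry of the $\sigma_L^a$, every $C^1$ function $v$ satisfies
\[
\dv X_v=2(Lv-B_Lv,v)+\sum_a\big((e_a(\sigma_L^a)+\sigma_L^a\dv e_a)v,v\big).
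\]
Both $\dv e_a$ and the frame components of $[e_a,e_b]$ are linear in $\Gamma$. Hence the commutator $[L,e_I]$ has order at most $|I|\le3$, with coefficients bounded by $C(1+|\Gamma|_3)$. It follows that
\begin{equation}\label{div}
|\dv X|\le b_0|u|_k^2+|Lu|_k^2,\qquad b_0:=C(1+|\Gamma|_3),
\end{equation}
where $C$ depends only on $m$. The function $b_0$ is continuous on $N$. By future compactness we can choose a continuous $b$ with
\[
b(\tau)\ge\frac{b_0+1}{2e_0(t)}\quad\text{on }\overline M\cap\{t\ge\tau\},
\]
and we require $\kappa\ge4|h(e_0,\nu)|$. Then $Y:=\rho^2X$ satisfies $\dv Y\le\rho^2(|Lu|_k^2-\lambda|u|_k^2)$. It remains to show that
\begin{equation}\label{flux}
-\int_{\Omega_K}\dv Y\le\int_{S\cap\Omega_K}|h(Y,\nu)| .
\end{equation}
Let $\Phi$ be the local flow of $-Y$. Its orbits are past causal or constant, so they can leave $\Omega_K$ only through $S\cap\Omega_K$. For small $\varepsilon>0$ this gives
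\[
\Phi_\varepsilon(\Omega_K)\subset\Omega_K\cup\Phi_{[0,\varepsilon]}(S\cap\Omega_K).
\]
The left-hand side has volume $\mathrm{vol}(\Omega_K)-\varepsilon\int_{\Omega_K}\dv Y+o(\varepsilon)$. The right-hand side has volume at most $\mathrm{vol}(\Omega_K)+\varepsilon\int_{S\cap\Omega_K}|h(Y,\nu)|+o(\varepsilon)$. This proves \eqref{flux}.

\smallskip

ii) Near a point of $\Omega$, take coordinates $(s,y)$ on $M$ with $ds>0$ on future causal vectors. If the point lies on $S$, arrange that $\Omega=\{s\ge0\}$ in the chart. Otherwise take the chart inside $I^+(S)$. Locally there is a constant $c_1>0$, independent of $L$, with
\begin{equation}\label{pos}
ds(X_v)\ge c_1|v|^2 .
\end{equation}
So the coefficient of $\partial_s$ in $L$ has a uniformly bounded inverse. Thus $\partial_su$ is a linear combination of $Lu$, $\partial_yu$ and $u$, with coefficients bounded in $C^2$ uniformly in $L$. Differentiate this relation at most twice. Induction on the number of $s$-derivatives gives ii) locally on $S$, with a constant in place of $\kappa$. Let $\kappa$ also dominate these constants on a locally finite cover of $S$.

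\smallskip

iii) In such a chart take a cut-off function $\chi\ge0$, and let $k=3$. Apply the divergence theorem to $\chi X$ on $\Omega\cap\{s\le s_0\}$. By \eqref{div}, \eqref{pos} and the assumed bounds, $\int_{\Omega\cap\{s=s_0\}}\chi|u|_3^2$ is bounded uniformly in $s_0$. Hence the derivatives of $u$ of order at most two are locally bounded in $L^\infty_sH^1_y$. Now use the embedding $H^1\subset L^6$ in dimension three.

\smallskip

iv) Smooth sections are dense in the strong $C^3$ topology \cite[Ch.~2]{Hirsch}. So for small $\varepsilon>0$ there are a smooth frame $\tilde e_a=\sum_bT_a^be_b$ and a smooth matrix function $\tilde B$ on $M$ with
\[
|T-\mathrm{diag}(1+\varepsilon,1,1,1)|_3+|\tilde B-B|_3\le\varepsilon^2 .
\]
Let $\tilde h$ be the smooth Lorentzian metric for which $(\tilde e_a)$ is orthonormal and $\tilde e_0$ is future timelike. For small $\varepsilon$, its future causal vectors are future timelike for $h$. Hence $S$ is a spacelike Cauchy hypersurface of $(M,\tilde h)$. The smooth operator $L:=\sum_a\sigma^a\tilde e_a+\tilde B$ has $\sigma_L^0\ge\mathrm{Id}$ and $\delta(L)=O(\varepsilon)$. By Lemma \ref{symm}, the vectors $X_v=\sum_a(\sigma^av,v)\tilde e_a$ with $v\ne0$ are future causal for $\tilde h$. So $L$ is admissible and Theorem \ref{baer} applies to it. Let $\varepsilon$ run through a sequence tending to zero.
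\end{proof}

\begin{corollary}[Uniqueness]\label{unique}
Let $v\in H^1_\loc(\Omega)$ vanish on $S$ and satisfy $|Pv|\le C|v|$ with a locally bounded function $C$. Then $v=0$.
\end{corollary}

\begin{proof}
By density and the trace theorem, Proposition \ref{linear} i) with $k=0$ and $L=P$ holds for functions in $H^1_\loc(\Omega)$. Given a compact $K\subset\Omega$, apply it with $\lambda>1+\sup_{\Omega_K}C^2$ and $\rho(\tau)=\exp(\lambda\int_\tau^0b)$. This gives $v=0$ on $\Omega_K$.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{AF} R.~A.~Adams, J.~J.~F.~Fournier, \emph{Sobolev spaces}, 2nd ed., Academic Press, 2003.

\bibitem{Baer} C.~B\"ar, \emph{Green-hyperbolic operators on globally hyperbolic spacetimes}, Comm. Math. Phys. \textbf{333} (2015), 1585--1615; arXiv:1310.0738.

\bibitem{Baum} H.~Baum, \emph{Spin-Strukturen und Dirac-Operatoren \"uber pseudoriemannschen Mannigfaltigkeiten}, Teubner, 1981.

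\bibitem{BS} P.~Bernard, S.~Suhr, \emph{Lyapounov functions of closed cone fields: from Conley theory to time functions}, Comm. Math. Phys. \textbf{359} (2018), 467--498; arXiv:1512.08410.

\bibitem{CBC} Y.~Choquet-Bruhat, D.~Christodoulou, \emph{Existence of global solutions of the Yang-Mills, Higgs and spinor field equations in $3+1$ dimensions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 481--506.

\bibitem{FST} M.~Flato, J.~Simon, E.~Taflin, \emph{On global solutions of the Maxwell-Dirac equations}, Comm. Math. Phys. \textbf{112} (1987), 21--49.

\bibitem{Friedrichs} K.~O.~Friedrichs, \emph{Symmetric hyperbolic linear differential equations}, Comm. Pure Appl. Math. \textbf{7} (1954), 345--392.

\bibitem{Georgiev} V.~Georgiev, \emph{Small amplitude solutions of the Maxwell-Dirac equations}, Indiana Univ. Math. J. \textbf{40} (1991), 845--883.

\bibitem{Geroch} R.~Geroch, \emph{Spinor structure of space-times in general relativity. I}, J. Math. Phys. \textbf{9} (1968), 1739--1744.

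\bibitem{GM} N.~Ginoux, O.~M\"uller, \emph{Global solvability of massless Dirac-Maxwell systems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 1645--1654. We refer to the version with appendix, arXiv:1407.1177.

\bibitem{HIS} S.~Herr, M.~Ifrim, M.~Spitz, \emph{Modified scattering for the three dimensional Maxwell-Dirac system}, Ann. PDE \textbf{12} (2026), article 14.

\bibitem{HV} P.~Hintz, A.~Vasy, \emph{Semilinear wave equations on asymptotically de Sitter, Kerr-de Sitter and Minkowski spacetimes}, Anal. PDE \textbf{8} (2015), 1807--1890.

\bibitem{Hirsch} M.~W.~Hirsch, \emph{Differential topology}, Springer, 1976.

\bibitem{Hong} S.~Hong, \emph{A spinor-adapted geometric approach to nonlinear Dirac systems on the Schwarzschild black hole background}, arXiv:2610.29406.

\bibitem{PTW} R.~Picard, S.~Trostorff, M.~Waurick, \emph{On a connection between the Maxwell system, the extended Maxwell system, the Dirac operator and gravito-electromagnetism}, arXiv:1406.2915.

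\bibitem{Stiefel} E.~Stiefel, \emph{Richtungsfelder und Fernparallelismus in $n$-dimensionalen Mannigfaltigkeiten}, Comment. Math. Helv. \textbf{8} (1935), 305--353.

\bibitem{Whitehead} J.~H.~C.~Whitehead, \emph{The immersion of an open $3$-manifold in Euclidean $3$-space}, Proc. London Math. Soc. (3) \textbf{11} (1961), 81--90.

\end{thebibliography}
\end{small}

\end{document}
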